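\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\TT}{\ensuremath{\mathrm{TT}^{\Box}_{\mathcal C}}}
\newcommand{\nat}{\mathbb N}
\newcommand{\N}{\mathsf N}
\newcommand{\B}{\mathfrak B}
\newcommand{\Can}{\mathfrak C}
\newcommand{\Pii}{\boldsymbol\Pi}
\newcommand{\Sig}{\boldsymbol\Sigma}
\newcommand{\DEF}{\mathrel{:\equiv}}
\newcommand{\asg}{\mathrel{:=}}
\newcommand{\kw}[1]{\mathtt{#1}}
\newcommand{\Let}[2]{\kw{let}\ #1=#2\ \kw{in}\ }
\newcommand{\Ite}[3]{\kw{if}\ #1\ \kw{then}\ #2\ \kw{else}\ #3}
\newcommand{\str}{\kw{str}}
\newcommand{\logg}{\kw{log}}
\newcommand{\modu}{\kw{mod}}
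\newcommand{\ask}{\kw{ask}}
\newcommand{\fst}{\kw{fst}}
\newcommand{\triv}{\kw{triv}}
\newcommand{\suc}{\kw{succ}}
\newcommand{\names}{\mathsf{names}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\putt}{\mathsf{put}}
\newcommand{\new}{\mathsf{new}}
\newcommand{\CONT}{\mathsf{CONT}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Rf}{\mathsf{Ref}}
\newcommand{\ext}{\sqsupseteq}
\newcommand{\always}{\Rrightarrow}
\newcommand{\intitle}[1]{\medskip\noindent\textbf{\textsf{#1.}}}

\title{Continuity without Purity in \TT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cohen and Rahli showed that the effectful type theories \TT\ realize a continuity principle by means of a reference cell, provided that the functional and both sequences in the principle are pure. This paper removes all three purity hypotheses. For worlds made of independent cells and for every non-empty equality modality, a single program realizes the unrestricted principle, as long as a newly generated name avoids the expression that generates it. If new names only avoid the current world, the two sequences may still be arbitrary. The functional may then be arbitrary for the Open modality, whereas for the Kripke modality the unrestricted principle is false. With references and the Open modality we also realize continuous choice. Finally, we show that for impure functionals no program computes a time-invariant modulus, or a modulus of uniform continuity.
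\end{abstract}

\section{Introduction}

\TT~\cite{CR22} is a family of extensional type theories whose programs interact with an evolving world. A member of the family is determined by a notion of choice $\mathcal C$, such as reference cells, and by a modality $\Box$ that governs its forcing semantics. Because realizers may have effects, the family is a natural setting for principles that lack effect-free realizers.

Brouwer's continuity principle is one of these. Let $\N$ be the type of \emph{time-invariant} numbers, that is, of programs that may have effects but return the same numeral in all future worlds. Let $\B\DEF\N\to\N$ and $\B_n\DEF\{x:\N\mid x<n\}\to\N$. The principle reads
\begin{align*}
\CONT&\DEF\Pii F{:}\B\to\N.\ \Pii\alpha{:}\B.\ \|\Sig n{:}\N.\ \Mod(F,\alpha,n)\|,\\
\Mod(F,\alpha,n)&\DEF\Pii\beta{:}\B.\ (\alpha=\beta\in\B_n)\to(F\,\alpha=F\,\beta\in\N).
\end{align*}
The truncation $\|\_\|$ is needed because a modulus cannot be chosen extensionally~\cite{EX15}.

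Longley~\cite{Lon99} describes how to compute a modulus by running $F$ on $\alpha$ and recording in a cell the arguments given to $\alpha$. Cohen and Rahli~\cite{CR23},~\cite[Thm.~4.1]{CR24} proved that such a program realizes the restriction of $\CONT$ in which $F$, $\alpha$ and $\beta$ are all \emph{pure}: they mention no cell and allocate none. The inductive continuity theorem of~\cite{CRRT23} also concerns pure functionals. To our knowledge these are the strongest continuity results for \TT, and they leave out precisely the programs that the theory was designed to accommodate.

Two obstacles are identified in~\cite[Sec.~4.1]{CR24}. The recorded number varies with the world, so the program that computes it is not in $\N$. Moreover, $F$ may inspect its argument at other places in later worlds, so it is not clear that the number remains a modulus. Cohen and Rahli propose a variant with a time-varying modulus, outline a classical approach to it, and leave the matter to future work, including the question of a constructive proof.

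We determine when $\CONT$ itself holds. The answer depends on how names are generated. The reduction rule printed in~\cite{CR24} chooses a new name by looking at the world alone, while the remark on freshness in that paper speaks of a name absent from the local expression. We call these the \emph{world rule} and the \emph{local rule}, and treat both (Theorems~\ref{thm:main} and~\ref{thm:kripke}):
\begin{center}
\begin{tabular}{l|l|l}
 & local rule & world rule\\ \hline
$F,\alpha,\beta$ arbitrary & valid for every $\Box$ & valid for Open, refuted for Kripke\\
$F$ pure, $\alpha,\beta$ arbitrary & valid for every $\Box$ & valid for every $\Box$
\end{tabular}
\end{center}
Here $\Box$ ranges over the non-empty equality modalities, as in~\cite{CR24}. The positive entries hold for \emph{store-based} worlds in which new names are chosen in increasing order, and the refutation is for references. Being store-based is a stronger requirement than the axioms on choices in~\cite{CR24}, which do not say that distinct cells are independent, but it covers both kinds of world exhibited there. The proof is constructive for the Kripke modality, and for references with the Open modality.

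For references we prove two further results. The Open modality validates the relational form of Brouwer's principle, again without purity (Theorem~\ref{thm:choice}). On the other hand, for impure functionals the computed modulus cannot be made time-invariant, and uniform continuity is false (Theorem~\ref{thm:limits}).

\intitle{Roadmap}
Section~\ref{sec:background} fixes the calculus and its semantics. Section~\ref{sec:continuity} proves the continuity theorem. Section~\ref{sec:principles} treats continuous choice and the impossibility results. Section~\ref{sec:related} concludes with a comparison to earlier work.

\section{\texorpdfstring{\TT}{BoxTT}: Syntax \& Semantics}\label{sec:background}

We recall what we need from~\cite[Sec.~2]{CR24} and state our assumptions on worlds.

\subsection{Metatheory}

We reason in ordinary mathematics, and the proofs have not been mechanized. Excluded middle is used only in the last case of Lemma~\ref{lem:stab}.

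\subsection{Worlds}

Worlds $w$ form a preorder under extension $\sqsubseteq$. Names $\delta,c$ are natural numbers.

\begin{defi}[Stores]
A \emph{cell system} consists of a preorder $(S,\le)$ of cell states, an initial state $s_0$, a partial function $\val:S\rightharpoonup\nat$, a function $\putt:S\times\nat\to S$, and a bounded rank function $\rho:S\to\nat_{>0}$, such that:
\begin{enumerate}
\item $s\le\putt(s,k)$, and $\val(\putt(s,k))=k$ whenever $s_0\le s$;
\item if $s\le s'$ then $\rho(s)\le\rho(s')$, and if moreover $\rho(s)=\rho(s')$ then $s'\le s$.
\end{enumerate}
A \emph{store} is a finite partial map from names to $S$. We write $\sigma\sqsubseteq\sigma'$ if $\dom\,\sigma\subseteq\dom\,\sigma'$ and $\sigma(\delta)\le\sigma'(\delta)$ for all $\delta\in\dom\,\sigma$. A name $\delta$ is a \emph{number cell} if $s_0\le\sigma(\delta)$, and it \emph{holds} $k$ if $\val(\sigma(\delta))=k$.
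\end{defi}

\begin{defi}[Store-based instances]
An instance of \TT\ is \emph{store-based} if every world $w$ has a store $|w|$ such that $w\sqsubseteq w'$ implies $|w|\sqsubseteq|w'|$, every store extending $|w|$ is $|w'|$ for some $w'\ext w$, and computations act on stores as in Section~\ref{sec:syntax}.
\end{defi}

All instances below are store-based.

\begin{example}[References]
In the instance $\Rf$ of~\cite{CR24}, a state consists of a restriction (a predicate on numbers, which we take to be decidable), a number satisfying it, and a flag saying whether the cell is mutable or frozen. We have $s\le s'$ if $s=s'$, or if $s$ is mutable and $s'$ has the same restriction. The function $\putt$ changes the number when the flag and the restriction permit, and changes nothing else. Mutable states have rank $1$ and frozen states have rank $2$.

The state $s_0$ is mutable, allows all numbers and holds $0$. Assumption $\mathrm{Asm}_3$ of~\cite{CR24} says that writing to such a cell always succeeds, so these cells have no frozen states. Any decidable convention may be used for which other cells can be frozen.

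Cells that keep their history, and return the latest entry when read, are store-based as well. The store retains the restriction and the latest entry, with rank $1$ before the first entry and rank $2$ afterwards.
\end{example}

\subsection{Syntax and Operational Semantics}\label{sec:syntax}

Values are types, abstractions $\lambda x.t$, the constant $\star$, numerals, names, pairs and injections. The remaining terms are variables and
\[
\begin{gathered}
t\,u,\quad \kw{fix}(t),\quad \Let{x}{t}u,\quad \suc(t),\quad \kw{natrec}(t,u,u'),\quad \Let{x,y}{t}u,\\
\kw{case}\ t\ \kw{of}\ \dots,\quad {!t},\quad t\asg u,\quad \nu x.u .
\end{gathered}
\]
Evaluation is deterministic and call-by-name. Each operator first evaluates the argument written $t$, and no other. In particular $\Let{x}{t}u$ substitutes the \emph{value} of $t$, and $\suc$ is stuck on values other than numerals. We write $t;u$ for a $\kw{let}$ whose variable is unused, and $\fst(t)$ for $\Let{x,y}{t}x$. We freely use name-free, $\nu$-free programs for arithmetic and finite case distinctions.

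Three rules involve the store. All other steps are called \emph{silent}.
\begin{itemize}
\item $!\delta$ steps to $\val(\sigma(\delta))$, and is stuck if this is undefined.
\item $\delta\asg u$ steps to $\star$ and replaces $\sigma(\delta)$ by $\putt(\sigma(\delta),k)$. Here $k=u$ if $u$ is a numeral and $k=0$ otherwise. The store is unchanged if $\delta\notin\dom\,\sigma$.
\item $\nu x.u$ steps to $u[x\backslash\delta]$ and adds $\delta\mapsto s_0$ to the store, where
\[
\delta=\new(\dom\,\sigma)\ \ \text{(world rule)},\qquad
\delta=\new(\dom\,\sigma\cup\names(u))\ \ \text{(local rule)}.
\]
\end{itemize}
The function $\new$ is left unspecified in~\cite{CR24}. We assume that $\new(Y)$ is larger than every element of the finite set $Y$. Note that a term may mention names that are not in the store.

We also allow, for any collection of metatheoretic functions $\theta:\nat\to\nat$, operators $\theta(t)$ that silently map a numeral $i$ to $\theta(i)$. The calculus of~\cite{CR24} has none. They play no role in the proofs, but they strengthen Theorem~\ref{thm:limits}.

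We write $t\Downarrow_\sigma v$ if $t$ computes to the value $v$ from $\sigma$, and $t\Downarrow_w v$ if it does so from $|w|$. We write $t\always_w v$ if $t\Downarrow_{w'}v$ for all $w'\ext w$, or equivalently if $t\Downarrow_\sigma v$ for all $\sigma\ext|w|$. A term is \emph{stable} at $w$ if $t\always_w n$ for some numeral $n$. Computations only extend the store.

\subsection{Forcing Interpretation}

Throughout, $\Box$ is a \emph{non-empty equality modality}:
\begin{itemize}
\item[$(\Box_1)$] $\Box_wP$ implies $\Box_{w'}P$ for $w'\ext w$;
\item[$(\Box_2)$] $\Box_w(P\to Q)$ and $\Box_wP$ imply $\Box_wQ$;
\item[$(\Box_3)$] $\Box_w(w'.\,\Box_{w'}P)$ implies $\Box_wP$;
\item[$(\Box_4)$] if $P$ holds at all $w'\ext w$, then $\Box_wP$;
\item[$(\mathrm{ne})$] if $\Box_wP$, then $P$ holds at some $w'\ext w$.
\end{itemize}
For the \emph{Kripke} modality, $\Box_wP$ means $\forall w'\ext w.\,P(w')$. For the \emph{Open} modality it means $\forall w_1\ext w.\,\exists w_2\ext w_1.\,\forall w_3\ext w_2.\,P(w_3)$. The Beth modality is a third example~\cite[Sec.~4.2]{CR24}.

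Judgments concern closed terms. By~\cite[Fig.~2 and Sec.~4.1]{CR24}, $w\vDash t\equiv t'\in T$ holds iff $\Box_w(w'.\,P)$, where $P$ is as follows:
\begin{center}
\begin{tabular}{l|l}
$T$ & $P$\\ \hline
$\N$ & $t\always_{w'}n$ and $t'\always_{w'}n$ for some $n$\\
$\Pii x{:}A.C$ & $w'\vDash a\equiv a'\in A$ implies $w'\vDash t\,a\equiv t'\,a'\in C[a]$\\
$\Sig x{:}A.C$ & $t\Downarrow_{w'}\langle a,b\rangle$, $t'\Downarrow_{w'}\langle a',b'\rangle$, $w'\vDash a\equiv a'\in A$, $w'\vDash b\equiv b'\in C[a]$\\
$\{x:A\mid C\}$ & $w'\vDash t\equiv t'\in A$ and $w'\vDash C[t]$\\
$a=b\in A$ & $w'\vDash a\equiv b\in A$\\
$\|A\|$ & $w'\vDash t\in A$ and $w'\vDash t'\in A$\\
$|A|_{\mathtt c}$ & $w'\vDash t\equiv t'\in A$, and $t$ and $t'$ are pure at $w'$
\end{tabular}
\end{center}
Here $w\vDash t\in T$ abbreviates $w\vDash t\equiv t\in T$, and $w\vDash T$ says that $T$ has a member. A term is \emph{pure} at $w$ if there is a term without names and without $\nu$ to which it computes from every $w'\ext w$, ending in $w'$ again. The squashed type ${\downarrow}A$ contains every term if $\Box_w(w'.\,w'\vDash A)$, and no term otherwise. As a type, $x<n$ stands for $(x<n)=\kw{tt}\in\mathsf{Bool}$.

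Judgments are monotone in $w$, and they are \emph{local}: $\Box_w(w'.\,w'\vDash J)$ implies $w\vDash J$. Equality at $\N$, $\B$ and $\B\to\N$ is symmetric and transitive. These facts~\cite[Sec.~2.4]{CR24} follow from $(\Box_1)$--$(\Box_4)$ and determinism, whichever name $\nu$ picks. So, given $\Box_wP$, we can prove a judgment at $w$ by proving it at each $w'\ext w$ that satisfies $P$. We then say that $P$ holds \emph{locally}. The formation of the type $\CONT$ is checked as for its pure restriction, since it only uses that $F$, $\alpha$, $\beta$ and $n$ belong to $\B\to\N$, $\B$ and $\N$.

We say that $\alpha$ and $\beta$ \emph{agree below} $n$ at $w$ if $w\vDash\alpha\,i\equiv\beta\,i\in\N$ for all $i<n$. The following wrapper is a variant of $\kw{cbv}$ from~\cite{CR24} that insists on a numeral:
\[
\str(h)\DEF\lambda x.\,\Let{y}{x}(\suc(y);\,h\,y).
\]

\begin{lem}\label{lem:basic}
At any world $w$ the following hold.
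\begin{enumerate}
\item[(a)] If $f\equiv g\in\Pii x{:}A.C$ and $a\equiv a'\in A$, then $f\,a\equiv g\,a'\in C[a]$.
\item[(b)] If $t\equiv t'\in\N$ and both terms are stable, then they have the same value.
\item[(c)] If $h\,i\equiv h'\,i\in\N$ for all $i\in\nat$, then $\str(h)\equiv\str(h')\in\B$. If $\beta\in\B$, then $\str(\beta)\equiv\beta\in\B$.
\item[(d)] If $\alpha,\beta\in\B$ and $a\always_wn$, then $\alpha\equiv\beta\in\B_a$ iff $\alpha$ and $\beta$ agree below $n$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from monotonicity and locality, and (b) from $(\mathrm{ne})$.

For (c), let $a\equiv a'\in\N$ at an extension of $w$. Locally $a$ and $a'$ are stable with a value $i$, and $h\,i$ and $h'\,i$ are stable with a value $k$. The term $\str(h)\,a$ evaluates $a$, and then evaluates $h\,i$ in an extension, so it is stable with value $k$. The same holds for $\str(h')\,a'$. For the second claim, argue in the same way using $\beta\,i\equiv\beta\,a'\in\N$.

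For (d), every numeral $i<n$ belongs to $\{x:\N\mid x<a\}$. Conversely, equal members $x,x'$ of this type are locally stable with a value $i$, and $i<n$ by $(\mathrm{ne})$. If $\alpha$ and $\beta$ agree below $n$, then $\alpha\,x\equiv\alpha\,i\equiv\beta\,i\equiv\beta\,x'$.
\end{proof}

\begin{defi}[Modulus]
Let $w\vDash F\in\B\to\N$ and $w\vDash\alpha\in\B$. A number $n$ is a \emph{modulus of $F$ at $\alpha$ in $w$} if, for all $w'\ext w$ and all $\beta$ with $w'\vDash\beta\in\B$ that agree with $\alpha$ below $n$ at $w'$, we have $w'\vDash F\,\alpha\equiv F\,\beta\in\N$.
\end{defi}

Suppose $a\always_wn$. By Lemma~\ref{lem:basic}(a,d), $w\vDash\Mod(F,\alpha,a)$ holds iff $n$ is a modulus in $w$, and in that case $\triv\DEF\lambda\beta.\lambda e.\star$ is a member.

\section{Proof of Continuity without Purity}\label{sec:continuity}

A store \emph{dominates} a finite set $Y$ of names if each name in $Y$ is at most some name in its domain. The modality is \emph{unbounded} if $\Box_w(w'.\,|w'|\text{ dominates }Y)$ for all $w$ and $Y$. The Open modality is unbounded, since any name can be added to any world. Let $\CONT_{\mathtt c}$ be $\CONT$ with $F$ ranging over $|\B\to\N|_{\mathtt c}$, and with $\alpha$ and $\beta$ still unrestricted.

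\begin{thm}[Continuity Principle]\label{thm:main}
Define
\begin{align*}
\kw{cont}&\DEF\lambda F.\lambda\alpha.\,\Let{n}{\modu(F,\alpha)}\langle n,\triv\rangle,\\
\modu(F,\alpha)&\DEF\nu x.\,\bigl(x\asg0;\ F\,(\str(\logg(x,\alpha)));\ !x\bigr),\\
\logg(\delta,h)&\DEF\lambda y.\,\Let{m}{\max(!\delta,\suc(y))}\Let{r}{h\,y}(\delta\asg m;\ r).
\end{align*}
In every store-based instance, for every non-empty equality modality and every world $w$:
\begin{enumerate}
\item under the local rule, $w\vDash\kw{cont}\in\CONT$;
\item under the world rule, $w\vDash\kw{cont}\in\CONT$ if $\Box$ is unbounded, for instance Open;
\item under either rule, $w\vDash\kw{cont}\in\CONT_{\mathtt c}$.
\end{enumerate}
\end{thm}

The program differs from that of~\cite{CR24} in two main respects. First, the modulus is evaluated \emph{before} the pair is built. The clause for $\Sig$ lets the pair depend on the world, and the first component is now a numeral, which is certainly in $\N$. Second, $\logg$ writes to its cell after $h$ returns, which cancels anything that $h$ did to that cell.

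\begin{example}
Let $c$ be a number cell and $F\DEF\lambda f.(f\,(!c);0)$. If $c$ holds $0$, then $\kw{cont}\,F\,\alpha$ returns $\langle1,\triv\rangle$. In a later world $c$ may hold $7$, and $F$ then inspects its argument at $7$. The number $1$ is still a modulus there, but the run in that world does not show it.
\end{example}

The difficulty is thus to prove that a number computed now is correct in every future, even for sequences $\beta$ that only become well-typed later. We do not compare runs in the present and the future. Instead we replace $\beta$ by a finite table, which already makes sense in the present, and use the time-invariance of the values of $F$. Section~\ref{sec:queries} develops the operational tools, Section~\ref{sec:stability} deals with the modality, and Section~\ref{sec:future} gives this argument.

\subsection{Queries}\label{sec:queries}

An \emph{oracle term} may contain an extra operator $\ask(t)$, which evaluates its argument. For a closed ordinary term $h$, let $t\langle h\rangle$ be the result of replacing each $\ask(u)$ in $t$ by $\Let{y}{u}(\suc(y);h\,y)$. With $Q\DEF\lambda x.\ask(x)$ we have $Q\langle h\rangle=\str(h)$.

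The \emph{$h$-run} of a closed oracle term uses the ordinary rules and the rule $\ask(i)\mapsto h\,i$ for numerals $i$. For the purposes of the local rule, $\ask$ counts as mentioning the names of $h$. The translation commutes with substitution and preserves values, numerals and evaluation contexts. An $\ask$ step becomes three silent steps, and on a value other than a numeral both $\ask$ and its translation are stuck. Hence $t\langle h\rangle\Downarrow_\sigma k$ iff the $h$-run of $t$ from $\sigma$ ends in $k$, and the final stores coincide.

The numerals at which the $\ask$ rule fires are the \emph{queries} of the run. The \emph{bound} of a finite run is the least number that exceeds all its queries.

\begin{lem}[Use]\label{lem:use}
Suppose that the $h$-run of $t$ from $\sigma$ ends in a numeral $k$. Let $h'$ have the same names as $h$ outside $\dom\,\sigma$, and let $h'\,i$ reduce silently to $h\,i$ for each query $i$. Then $t\langle h'\rangle\Downarrow_\sigma k$.
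\end{lem}

\begin{proof}
The $h'$-run passes through all the configurations of the $h$-run, with extra silent steps after each query. Domains only grow, so the hypothesis on names ensures that each $\nu$ step applies $\new$ to the same set in both runs.
\end{proof}

\begin{lem}[Logging]\label{lem:log}
Let $\delta$ be a number cell of $\sigma$ that holds $0$ and occurs in neither $t$ nor $h$. If the $h$-run of $t$ from $\sigma$ ends in a numeral $k$ and has bound $n$, then $t\langle\logg(\delta,h)\rangle$ computes from $\sigma$ to $k$ and leaves $n$ in $\delta$.
\end{lem}

\begin{proof}
Compare the $h$-run with the $\logg(\delta,h)$-run. We maintain the invariant that they reach the same oracle term, which does not contain $\delta$, and stores that differ only at $\delta$, where the second holds the bound of the queries so far. Ordinary steps preserve this, and they allocate the same names because $\delta\in\dom\,\sigma$.

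At a query $i$, the first run evaluates $h\,i$ to a value $v$. The term $h\,i$ contains neither $\ask$ nor $\delta$. So the second run reads $\delta$, performs the same evaluation, writes the new bound to $\delta$, and returns $v$.
\end{proof}

\begin{lem}[Renaming]\label{lem:rename}
Let $Y$ be a finite set containing the names of $t$ and $h$. Let $\sigma$ and $\tau$ dominate $Y$ and have the same restriction to $Y$. If the $h$-run of $t$ from $\sigma$ ends in a numeral, then the $h$-run from $\tau$ ends in the same numeral and has the same queries. In particular, an ordinary term with names in $Y$ computes to the same numeral from both stores, or from neither.
\end{lem}

\begin{proof}
Every allocated name exceeds the current domain, so it lies outside $Y$. A term along either run therefore contains only names from $Y$ and names allocated during that run. Match the $j$th name allocated in one run with the $j$th in the other. By induction on the steps, the terms correspond under this bijection, and so do the states of the cells in $Y$ and of the allocated cells.
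\end{proof}

\subsection{Stability}\label{sec:stability}

A member of $\N$ is only locally stable, and we will need infinitely many members to be stable at once. A modality need not commute with infinite conjunctions. It does so here because finitely many cells can undergo only boundedly many irreversible changes.

\begin{lem}[Transfer]\label{lem:transfer}
Let $w_1\sqsubseteq w_2$, and let $Y\supseteq\names(t)$ be finite. Suppose that $|w_1|$ dominates $Y$ and that $|w_2|{\restriction}Y\sqsubseteq|w_1|{\restriction}Y$. If $t\always_{w_2}n$, then $t\always_{w_1}n$.
\end{lem}

\begin{proof}
Given $\tau\ext|w_1|$, let $\tau'$ coincide with $\tau$ on $Y$ and with $|w_2|$ elsewhere. Then $\tau'\ext|w_2|$, so $t\Downarrow_{\tau'}n$. Both stores dominate $Y$, so $t\Downarrow_\tau n$ by Lemma~\ref{lem:rename}.
\end{proof}

A state $s$ is \emph{maximal} if $s\le s'$ implies $s'\le s$. A finite set $Y$ is \emph{settled} in $w$ if each name in $Y$ has a maximal state in $|w|$. It then remains settled in all extensions of $w$. In $\Rf$, number cells are in maximal states, and any finite set can be settled by creating the missing cells and freezing those that can be frozen.

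\begin{lem}\label{lem:settled}
Let $Y$ be settled in $w$.
\begin{enumerate}
\item[(a)] Every $w_1\ext w$ has an extension whose store coincides with $|w|$ on $Y$ and with $|w_1|$ elsewhere.
\item[(b)] If $\names(t)\subseteq Y$ and $w\vDash t\in\N$, then $t$ is stable at $w$.
\end{enumerate}
\end{lem}

\begin{proof}
By maximality, $|w_1|{\restriction}Y\sqsubseteq|w|{\restriction}Y$ for every $w_1\ext w$. This gives (a). For (b), $t$ is stable at some $w_1\ext w$ by $(\mathrm{ne})$, and Lemma~\ref{lem:transfer} applies.
\end{proof}

We say that $w_1\ext w$ \emph{stabilizes} $(w,X)$ if every closed $t$ with $\names(t)\subseteq X$ and $w\vDash t\in\N$ is stable at $w_1$. This property passes to extensions of $w_1$.

\begin{lem}[Simultaneous Stability]\label{lem:stab}
For every finite $X$, we have $\Box_w(w_1.\ w_1\text{ stabilizes }(w,X))$.
\end{lem}

\begin{proof}
For the Kripke modality, $w$ itself stabilizes $(w,X)$. For $\Rf$ with the Open modality, $X$ is locally settled and Lemma~\ref{lem:settled}(b) applies.

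In general, choose $Y=\{0,\dots,K\}\supseteq X$. Let $\mu(w')$ be the sum of the ranks of the cells of $|w'|$ that lie in $Y$, plus $1$ if $|w'|$ contains a name above $K$. The function $\mu$ is monotone and bounded. We first observe:
\begin{equation}\label{eq:phase}
\text{if $w_1\sqsubseteq w_2$, $\mu(w_1)=\mu(w_2)$, $\names(t)\subseteq Y$ and $t\always_{w_2}n$, then $t\always_{w_1}n$.}
\end{equation}
Indeed, the summands of $\mu$ must be equal one by one, so $|w_2|{\restriction}Y\sqsubseteq|w_1|{\restriction}Y$. If $|w_1|$ contains a name above $K$, we apply Lemma~\ref{lem:transfer}. Otherwise neither store contains one, so $|w_2|\sqsubseteq|w_1|$ and the claim is immediate.

Write $P$ for the property of stabilizing $(w,X)$, and suppose that $\Box_wP$ fails. Among the $w_1\ext w$ for which $\Box_{w_1}P$ fails, choose one that maximizes $\mu$. Let $t$ have names in $X$ and satisfy $w\vDash t\in\N$. Then $\Box_{w_1}(t\text{ is stable})$. If $\Box_{w_2}P$ held for every $w_2\ext w_1$ at which $t$ is stable, then $(\Box_4)$, $(\Box_2)$ and $(\Box_3)$ would give $\Box_{w_1}P$. So $t$ is stable at some $w_2\ext w_1$ for which $\Box_{w_2}P$ fails. By the choice of $w_1$ we have $\mu(w_2)=\mu(w_1)$, and by~\eqref{eq:phase} $t$ is stable at $w_1$.

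As $t$ was arbitrary, $P$ holds at $w_1$ and at all its extensions. Then $\Box_{w_1}P$ holds by $(\Box_4)$, a contradiction.
\end{proof}

\subsection{The Bound is a Modulus in Every Future}\label{sec:future}

For a finite sequence $s$ of numbers, let $\gamma_s$ be a name-free program such that $\gamma_s\,i$ reduces silently to $s_i$ for $i<|s|$, and to $0$ for $i\ge|s|$.

\begin{prop}\label{prop:modulus}
Let $w\vDash F\in\B\to\N$ and $w\vDash\alpha\in\B$, and let $X=\names(F)\cup\names(\alpha)$. Suppose that $w_1$ stabilizes $(w,X)$, and let $\sigma\ext|w_1|$. Then the $\alpha$-run of $F\,Q$ from $\sigma$ ends in a numeral, and its bound is a modulus of $F$ at $\alpha$ in $w_1$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:basic}, $w\vDash F\,(\str(\alpha))\in\N$. Hence $F\,(\str(\alpha))\always_{w_1}k$ for some $k$, and the run ends in $k$. Let $n$ be its bound.

\emph{Step 1: finite tables.} For a finite sequence $s$, put
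\[
h_s\DEF\lambda y.\,\Ite{y<n}{\alpha\,y}{\gamma_s\,y}.
\]
This term has the same names as $\alpha$, and $h_s\,i$ reduces silently to $\alpha\,i$ for $i<n$. By Lemma~\ref{lem:use}, $F\,(\str(h_s))\Downarrow_\sigma k$. By Lemma~\ref{lem:basic}(c,a), this term is also a member of $\N$ at $w$, and its names lie in $X$. So it is stable at $w_1$, and therefore
\begin{equation}\label{eq:tables}
F\,(\str(h_s))\always_{w_1}k\qquad\text{for every finite sequence $s$.}
\end{equation}

\emph{Step 2: arbitrary sequences.} Let $w_2\ext w_1$, let $w_2\vDash\beta\in\B$, and suppose that $\beta$ agrees with $\alpha$ below $n$ at $w_2$. By Lemma~\ref{lem:stab} and locality, it is enough to prove $F\,\alpha\equiv F\,\beta\in\N$ at a world $w_3$ that stabilizes $(w_2,X\cup\names(\beta))$. There we have numbers $b_i$ and $k'$ with $\beta\,i\always_{w_3}b_i$ for all $i$, and $F\,(\str(\beta))\always_{w_3}k'$.

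Let $m\ge n$ exceed all the queries of the $\beta$-run of $F\,Q$ from $|w_3|$, and put
\[
g\DEF\lambda y.\,\Ite{y<m}{\beta\,y}{0},\qquad s\DEF(b_0,\dots,b_{m-1}).
\]
Lemma~\ref{lem:use} gives $F\,(\str(g))\Downarrow_{w_3}k'$. This term is a member of $\N$ at $w_2$, with names in $X\cup\names(\beta)$, so in fact $F\,(\str(g))\always_{w_3}k'$.

Next, $w_3\vDash g\,i\equiv h_s\,i\in\N$ for every $i$. For $i<n$ this is the agreement of $\beta$ and $\alpha$. For $n\le i<m$ both sides have value $b_i$, and for $i\ge m$ both have value $0$. By Lemma~\ref{lem:basic}(c,a), $w_3\vDash F\,(\str(g))\equiv F\,(\str(h_s))\in\N$. Now~\eqref{eq:tables} and Lemma~\ref{lem:basic}(b) give $k'=k$. Hence, at $w_3$,
\[
F\,\alpha\equiv F\,(\str(\alpha))\equiv F\,(\str(\beta))\equiv F\,\beta\in\N.\qedhere
\]
\end{proof}

\subsection{The Realizer Computes the Bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
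It suffices to show the following for every world $w$ and all $F$ and $\alpha$ of the required types at $w$:
\begin{equation}\label{eq:goal}
\Box_w\bigl(w_1.\ \exists n.\ \modu(F,\alpha)\Downarrow_{w_1}n\text{ and $n$ is a modulus of $F$ at $\alpha$ in $w_1$}\bigr).
\end{equation}
Indeed, if $F\equiv F'$ and $\alpha\equiv\alpha'$, then a modulus of $F'$ at $\alpha'$ is also a modulus of $F$ at $\alpha$. So~\eqref{eq:goal}, applied to both pairs, shows that $\kw{cont}\,F\,\alpha$ and $\kw{cont}\,F'\,\alpha'$ each belong to $\Sig n{:}\N.\Mod(F,\alpha,n)$. This is all that equality in the truncation requires.

Let $X=\names(F)\cup\names(\alpha)$. By Lemma~\ref{lem:stab} we may assume that $w_1$ stabilizes $(w,X)$. From $|w_1|$, the program $\modu(F,\alpha)$ allocates a name $\delta$ and sets it to $0$, reaching a store $\sigma\ext|w_1|$. By Proposition~\ref{prop:modulus}, the $\alpha$-run of $F\,Q$ from $\sigma$ is finite and its bound $n$ is a modulus in $w_1$. It remains to show that $F\,(\str(\logg(\delta,\alpha)))$ terminates from $\sigma$ and leaves $n$ in $\delta$.

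(1) The body of the $\nu$ contains $F$ and $\alpha$. The local rule therefore gives $\delta\notin X$, and Lemma~\ref{lem:log} applies.

(2) Since $\Box$ is unbounded, we may also assume that $|w_1|$ dominates $X$. Again $\delta\notin X$, and Lemma~\ref{lem:log} applies.

(3) Here $\delta$ may belong to $X$. We may assume that $F$ is pure at $w_1$, so that it computes from $\sigma$ back to $\sigma$ to a term $F_0$ without names and without $\nu$. Consider a run of $F_0\,Q$ whose queries are all answered by numerals. Outside the calls to the oracle, no name is available and none can be created, so all steps there are silent. Each query, and the result, is thus determined by the previous answers.

Every $\alpha\,i$ is stable at $w_1$, say with value $a_i$. So $\logg(\delta,\alpha)\,i$ also returns $a_i$. It leaves in $\delta$ the maximum of $i+1$ and the previous content, whatever $\alpha$ does to $\delta$ in between. The $\logg(\delta,\alpha)$-run therefore has the same queries as the $\alpha$-run, and it ends with $n$ in $\delta$.
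\end{proof}

\section{Principles (In)Compatible with Impure Functionals}\label{sec:principles}

In this section the instance is $\Rf$, and $\Box$ is \emph{persistent}: if $\Box_wP$, then $P$ holds at all extensions of some $w_1\ext w$. The Kripke and Open modalities are persistent. Either rule for $\nu$ is allowed unless one is specified.

\begin{lem}[Extraction]\label{lem:extract}
Suppose that $w\vDash p\in\|\Sig x{:}\N.C\|$ and that $\names(p)$ is settled in $w$. Then $\fst(p)\Downarrow_wn$ for some $n$. Moreover, there are $w'\ext w$ and a term $a$ such that $a\always_{w'}n$ and $w'\vDash C[a]$.
\end{lem}

\begin{proof}
By locality, $w\vDash p\in\Sig x{:}\N.C$. By persistence and Lemma~\ref{lem:settled}(a), the condition in the clause for $\Sig$ holds at some $w_2\ext w$ whose store coincides with $|w|$ on $\names(p)$. So $p$ computes from $w_2$ to a pair $\langle a,b\rangle$, ending in a world $w'$, and by monotonicity $w'\vDash a\in\N$ and $w'\vDash C[a]$.

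Each name of $a$ occurs in $p$, or is a number cell allocated during this computation. So $\names(a)$ is settled in $w'$, and $a\always_{w'}n$ for some $n$ by Lemma~\ref{lem:settled}(b). Thus $\fst(p)\Downarrow_{w_2}n$, and $\fst(p)\Downarrow_wn$ by Lemma~\ref{lem:rename}.
\end{proof}

\subsection{Continuous Choice}

Brouwer's principle is traditionally stated for relations rather than functions~\cite{TvD88}. The realizer of its premise need not be extensional or time-invariant, so this form does not follow from Theorem~\ref{thm:main}.

Let $A(\alpha,m)$ be a family of types over $\B$ and $\N$ at $w$ that respects equality. By this we mean that at each $w'\ext w$, if $\beta\equiv\beta'\in\B$, $m\equiv m'\in\N$ and $A(\beta,m)$ is inhabited, then so is $A(\beta',m')$.

\begin{thm}[Continuous Choice]\label{thm:choice}
For $\Rf$ with the Open modality, the type
\[
\bigl(\Pii\alpha{:}\B.\|\Sig m{:}\N.A(\alpha,m)\|\bigr)\to
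\Pii\alpha{:}\B.\bigl\|\Sig n{:}\N.\Sig m{:}\N.\Pii\beta{:}\B.(\alpha=\beta\in\B_n)\to{\downarrow}A(\beta,m)\bigr\|
\]
is realized at $w$ by
\[
\lambda f.\lambda\alpha.\nu x.\bigl(x\asg0;\ \Let{m}{\fst(f\,(\str(\logg(x,\alpha))))}\Let{n}{{!x}}\langle n,\langle m,\triv\rangle\rangle\bigr).
\]
\end{thm}

\begin{proof}
The property we establish is unchanged when $\alpha$ is replaced by an equal sequence. So, as for Theorem~\ref{thm:main}, it suffices to treat one pair $f,\alpha$ of the right types at some extension of $w$. Let $X=\names(f)\cup\names(\alpha)$. Locally $X$ is settled, so consider a world $w_1$ in which it is. The program allocates some $\delta\notin X$ and reaches a store $\sigma\ext|w_1|$ that coincides with $|w_1|$ on $X$.

Put $t\DEF\fst(f\,Q)$. By Lemma~\ref{lem:extract}, applied to $f\,(\str(\alpha))$ at a world with store $\sigma$, the $\alpha$-run of $t$ from $\sigma$ ends in a numeral $m$. Let $n$ be its bound. By Lemma~\ref{lem:log}, the program returns $\langle n,\langle m,\triv\rangle\rangle$.

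Let $w_2\ext w_1$, and let $\beta\in\B$ agree with $\alpha$ below $n$ at $w_2$. We must show $w_2\vDash{\downarrow}A(\beta,m)$. For the Open modality, this means that every $w_3\ext w_2$ has an extension at which $A(\beta,m)$ is inhabited. Put
\[
h\DEF\lambda y.\,\Ite{y<n}{\alpha\,y}{\beta\,y},
\]
so that $w_2\vDash\str(h)\equiv\beta\in\B$. Using Lemma~\ref{lem:settled}(a), choose $w_4\ext w_3$ in which $X\cup\names(\beta)$ is settled and whose store coincides with $\sigma$ on $X$.

By Lemma~\ref{lem:rename}, the $\alpha$-run of $t$ from $|w_4|$ ends in $m$ and has bound $n$. All names of $\alpha$ and $h$ belong to $|w_4|$, so Lemma~\ref{lem:use} gives $\fst(f\,(\str(h)))\Downarrow_{w_4}m$. Lemma~\ref{lem:extract} now yields $w_5\ext w_4$ and $a\always_{w_5}m$ with $w_5\vDash A(\str(h),a)$. Hence $w_5\vDash A(\beta,m)$.
\end{proof}

\subsection{Time-Invariant and Uniform Moduli}

The realizer of~\cite{CR24} returns a pair that does not depend on the world, while ours does not. We show that this is unavoidable, and that pointwise continuity cannot be strengthened to uniform continuity. Both proofs use a functional that inspects a new position each time it is called.

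For a finite sequence $s$, write $\hat s\DEF\str(\gamma_s)$. This member of $\B$ represents $s$ followed by zeros. Say that $s$ \emph{avoids} a finite partial function $q:\nat\rightharpoonup\nat$ if $j<|s|$ and $s_j\ne q(j)$ for all $j\in\dom\,q$. Given a name $c$, define
\begin{align*}
\kw{tick}&\DEF\Let{j}{{!c}}\Let{j'}{\suc(j)}(c\asg j';\ j),\\
G&\DEF\lambda f.\,\Let{j}{\kw{tick}}\Let{r}{f\,j}\ask(\ulcorner j,r\urcorner)\,f,\\
h_0&\DEF\lambda y.\lambda f.0,\qquad F_0\DEF G\langle h_0\rangle,
\end{align*}
where $\ulcorner j,r\urcorner$ computes an injective pairing of two numerals.

\begin{lem}[Diagonalization]\label{lem:diag}
Let $c$ be a number cell of $w$ holding $j_0$. Then $w\vDash F_0\in\B\to\N$. Suppose further that $c\notin\names(P)$ and $P\,F_0\Downarrow_wn$. Then there is a finite partial function $q$ with domain in $[j_0,\infty)$ such that, for every $s$ avoiding $q$, some term $F_s$ whose only name is $c$ satisfies:
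\begin{enumerate}
\item $w\vDash F_s\in\B\to\N$ and $P\,F_s\Downarrow_wn$;
\item $F_s\,\hat u\always_w1$ if the sequence represented by $\hat u$ begins with $s$, and $F_s\,\hat u\always_w0$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f\equiv f'\in\B$ at an extension of $w$. By Lemma~\ref{lem:stab}, locally all the terms $f\,j$ and $f'\,j$ are stable, with common values $r_j$. Then $F_0\,f$ and $F_0\,f'$ are stable with value $0$. So $F_0\in\B\to\N$.

In the $h_0$-run of $P\,G$ from $|w|$, the name $c$ is accessed only by copies of $\kw{tick}$. These return $j_0,j_0+1,\dots$ in turn. Each returned value $j$ creates one frame that waits for the value of $f\,j$. Evaluation never duplicates its context, so this frame makes at most one query, of the form $\ulcorner j,r\urcorner$. The set $I$ of queries therefore codes the graph of a finite partial function $q$ with domain in $[j_0,\infty)$.

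Let $s$ avoid $q$. Let $T_s$ be a name-free program that, given $f$, evaluates $f\,0,\dots,f\,(|s|-1)$, and returns $1$ if the results form $s$ and $0$ otherwise. Put
\[
F_s\DEF G\langle\lambda y.\,\Ite{y\in I}{h_0\,y}{T_s}\rangle.
\]
Lemma~\ref{lem:use} gives $P\,F_s\Downarrow_wn$.

Suppose that all $f\,j$ are stable, with values $r_j$, and that $\kw{tick}$ returns $j$ in a computation of $F_s\,f$. If $\ulcorner j,r_j\urcorner\notin I$, the result is that of $T_s\,f$. If $\ulcorner j,r_j\urcorner\in I$, the result is $0$. But then $r_j=q(j)\ne s_j$, so $T_s\,f$ would return $0$ as well. The result is thus independent of the store, and says whether $(r_j)_j$ begins with $s$. This proves (2), and it proves $F_s\in\B\to\N$ as in the first paragraph.
\end{proof}

Let $\Can\DEF\N\to\{x:\N\mid x<2\}$, and state uniform continuity as
\[
\mathsf{UC}\DEF\Pii F{:}\B\to\N.\ \|\Sig n{:}\N.\ \Pii\alpha{:}\Can.\ \Pii\beta{:}\Can.\ (\alpha=\beta\in\B_n)\to(F\,\alpha=F\,\beta\in\N)\|.
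\]

\begin{thm}\label{thm:limits}
For $\Rf$ with a persistent modality, and for every world $w$:
\begin{enumerate}
\item no term $R$ with $w\vDash R\in\CONT$ satisfies $w'\vDash\fst(R\,F\,\alpha)\in\N$ for all $w'\ext w$ and all $F\in\B\to\N$ and $\alpha\in\B$ at $w'$;
\item no term realizes $\mathsf{UC}$ at $w$. Consequently $\neg\mathsf{UC}$ is valid.
\end{enumerate}
\end{thm}

\begin{proof}
In each case, suppose that $R$ is such a term. By extending $w$, we may assume that $\names(R)$ is settled and that $w$ has a number cell $c\notin\names(R)$.

(1) Let $\alpha$ be $\hat u$ for the empty sequence $u$, and let $P\DEF\lambda F.\fst(R\,F\,\alpha)$. By hypothesis and Lemma~\ref{lem:settled}(b), $P\,F_0\always_wn$ for some $n$. Let $w_1\ext w$ be obtained by writing $n$ to $c$. Applied at $w_1$, Lemma~\ref{lem:diag} gives a function $q$ with domain in $[n,\infty)$.

Choose $s$ avoiding $q$ such that $|s|>n$, $s_j=0$ for $j<n$, and $s_n\ne0$. Then $P\,F_s\Downarrow_{w_1}n$. By Lemma~\ref{lem:extract}, $n$ is a modulus of $F_s$ at $\alpha$ in some extension of $w_1$. But $\hat s$ agrees with $\alpha$ below $n$, while $F_s\,\hat s$ has value $1$ and $F_s\,\alpha$ has value $0$. This contradicts Lemma~\ref{lem:basic}(b).

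(2) Let $P\DEF\lambda F.\fst(R\,F)$. By Lemma~\ref{lem:extract}, $P\,F_0\Downarrow_wn$ for some $n$. Take $q$ from Lemma~\ref{lem:diag}, and choose a binary sequence $s$ that avoids $q$ and has $|s|>n$. Let $u$ be $s$ with its entry at $n$ flipped. Then $\hat s,\hat u\in\Can$ agree below $n$. Since $P\,F_s\Downarrow_wn$, Lemma~\ref{lem:extract} gives $F_s\,\hat s\equiv F_s\,\hat u\in\N$ at some extension. These terms have values $1$ and $0$, a contradiction.
\end{proof}

Part (1) applies to any realizer for which $R\,F\,\alpha$ locally computes to a world-independent pair. It therefore also rules out the variant of $\CONT$ in which the sum carries the no-read modality $|\_|_{\mathtt r}$ of~\cite{CR24}. Part (2) holds even if the language has an operator for every metatheoretic sequence. Its cause is thus the state of $F$, rather than the shortage of sequences that underlies Kleene's tree.

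\subsection{The World Rule with the Kripke Modality}

Lemma~\ref{lem:stab} and Proposition~\ref{prop:modulus} hold for both rules, so moduli always exist locally. Under the world rule, however, a functional can mention the names that a realizer is about to allocate, and erase what is recorded in them. We show that no realizer can defend against this.

\begin{thm}\label{thm:kripke}
For $\Rf$ with the Kripke modality and the world rule, no term realizes $\CONT$ at any world. Consequently $\neg\CONT$ is valid.
\end{thm}

\begin{proof}
Suppose that $w\vDash R\in\CONT$. By extending $w$, we may assume that $\sigma=|w|$ contains all names of $R$, and a number cell $c\notin\names(R)$ holding $1$. Let $\alpha\DEF\lambda x.0$ and $P\DEF\lambda F.\fst(R\,F\,\alpha)$. The clauses for the Kripke modality give:
\begin{equation}\label{eq:spec}
\text{if $w\vDash F\in\B\to\N$, then $P\,F$ computes from $\sigma$ to a modulus of $F$ at $\alpha$ in $w$.}
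\end{equation}

Let $\Phi$ be a marked copy of $\lambda f.0$, and let $P\,\Phi\Downarrow_\sigma n$. Call this computation the \emph{reference run}. Let $(t_j,\sigma_j)$, for $1\le j\le\ell$, be its configurations in which a copy of $\Phi$ is about to be applied, and let $(t_{\ell+1},\sigma_{\ell+1})$ be its final configuration. The terms of this run mention only names in the current store, and never mention $c$.

\emph{A functional that covers its tracks.} A \emph{script} is a finite list of writes $\delta\asg k$, with $\delta\ne c$ and $k$ a numeral. For a list $L=(L_1,\dots,L_{|L|})$ of scripts, let $\kw{undo}_L(j)$ be a program that behaves as follows on a numeral $j$. If $1\le j\le|L|$, it executes $L_j$ and sets $c$ to $j+1$. Otherwise it silently returns $\star$. Put
\[
G_L\DEF\lambda f.\,\Let{j}{{!c}}\bigl(c\asg0;\ \Let{r}{f\,n}(\kw{undo}_L(j);\ \ask(r))\bigr).
\]
A write is never stuck, even if its name is missing from the store. For the Kripke modality, $f\,n$ is stable whenever $f\in\B$. So if $h$ silently maps numerals to numerals, then $w\vDash G_L\langle h\rangle\in\B\to\N$, and this functional returns the value of $h$ at the value of $f\,n$. Let $h_0\DEF\lambda y.0$ and $F_L\DEF G_L\langle h_0\rangle$. By~\eqref{eq:spec}, $P\,F_L$ terminates for every $L$.

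\emph{Choosing the scripts.} By induction on $j\le\ell+1$, we construct scripts $L_1,\dots,L_{j-1}$, a store $\tau$, and an injection $\pi:\dom\,\sigma_j\to\dom\,\tau$ fixing $\dom\,\sigma$, such that:
\begin{itemize}
\item $c$ holds $j$ in $\tau$, and $\tau(\pi\delta)=\sigma_j(\delta)$ for all $\delta\in\dom\,\sigma_j\setminus\{c\}$;
\item for every list $L$ that begins with $L_1,\dots,L_{j-1}$, the computation of $P\,F_L$ from $\sigma$ reaches the store $\tau$ and the term obtained from $t_j$ by applying $\pi$ and replacing $\Phi$ with $F_L$.
\end{itemize}
Any step of the reference run other than an application of $\Phi$ is matched by the same step, since $\Phi$ and $F_L$ are both closed abstractions. At an allocation we extend $\pi$. Under the world rule, the allocated name does not depend on $L$. This gives the case $j=1$, and it reduces the induction step to matching the $j$th application of $\Phi$.

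At that point some $F_L\,f$ is evaluated from $\tau$. It reads $j$, sets $c$ to $0$, and evaluates $f\,n$. During this evaluation, every nested call of $F_L$ reads $0$ from $c$, leaves $0$ there, and executes no script. So the evaluation of $f\,n$ has the same effects and the same result for all the lists $L$ under consideration. It ends in a numeral, because $P\,F_L$ terminates.

Let $L_j$ consist of the writes $\delta\asg\val(\tau(\delta))$ for $\delta\in\dom\,\tau\setminus\{c\}$. In $\Rf$, computations never change the restriction or the flag of a cell. So if $L$ continues with $L_j$, then $\kw{undo}_L(j)$ returns all these cells to their states in $\tau$, and sets $c$ to $j+1$. The call then returns $0$, as $\Phi$ does. The only other trace of the call is a set of extra cells outside the range of $\pi$. This completes the induction. For $L=(L_1,\dots,L_\ell)$ we obtain $P\,F_L\Downarrow_\sigma n$.

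\emph{The contradiction.} Let $I$ consist of $0$ and the queries of the $h_0$-run of $P\,G_L$ from $\sigma$. Put
\[
F'\DEF G_L\langle\lambda y.\,\Ite{y\in I}{h_0\,y}{1}\rangle.
\]
By Lemma~\ref{lem:use}, $P\,F'\Downarrow_\sigma n$. So by~\eqref{eq:spec}, $n$ is a modulus of $F'$ at $\alpha$. Let $s$ consist of $n$ zeros followed by a number outside $I$. Then $\hat s$ agrees with $\alpha$ below $n$, but $F'\,\hat s$ has value $1$ and $F'\,\alpha$ has value $0$.
\end{proof}

\section{Conclusion and Related Works}\label{sec:related}

In store-based instances of \TT, pointwise continuity never requires the two sequences to be pure. It does not require the functional to be pure either, once the realizer can obtain a cell that the functional does not mention. Theorem~\ref{thm:kripke} shows that some such guarantee is necessary. Theorem~\ref{thm:limits} shows what is lost with purity: the computed modulus depends on the world, and no uniform modulus can be computed. We have not characterized the modalities that validate $\CONT$ under the world rule, nor those that validate continuous choice.

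The closest work is that of Cohen and Rahli~\cite{CR23,CR24}. The calculus, the semantics, the call-by-value wrapper and the overall form of the realizer are theirs, and the logging technique is Longley's~\cite{Lon99}. Their proof uses purity to carry a computation from one world to another by syntactic simulation. Proposition~\ref{prop:modulus} carries only the \emph{value} of $F$ on finite tables, which the typing of $F$ already guarantees. Passing through eventually constant sequences in this way is an idea familiar from the theorem of Kreisel, Lacombe and Shoenfield~\cite{KLS59}.

Cohen, da Rocha Paiva, Rahli and Tosun~\cite{CRRT23} realize an inductive continuity principle for pure functionals, in which each functional is represented by a well-founded tree. Such a tree ordinarily yields a uniform modulus on the Cantor space. Theorem~\ref{thm:limits}(2) shows that this consequence does not extend to impure functionals.

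Rahli and Bickford~\cite{RB18} validate Brouwer's principle in Nuprl using named exceptions and a nominal fresh operator. Their language has no persistent store, so the behavior of a functional there does not vary over time.

Hofmann, Karbyshev and Seidl~\cite{HKS10} characterize the purity of second-order functionals, motivated by algorithms that probe a functional with stateful arguments. Functionals that undo the effects of their argument are known as \emph{snapback} operators (see, e.g.,~\cite{OR00}). The functional in Theorem~\ref{thm:kripke} is one of these. It has to use precomputed scripts because it cannot safely read a cell that may not exist.

Other proofs of continuity concern the definable functionals of a given calculus. They include those of Coquand and Jaber~\cite{CJ10} by forcing, of Escard\'o~\cite{Esc13} and of Baillon, Mahboubi and P\'edrot~\cite{BMP22} by dialogue trees, and the recent internal constructions for System~T in~\cite{ERRT25,Xu26}. In those results the functionals have no access to a mutable store.

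\end{document}
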